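# Non-commutative Hodge structures and the numerical range of the Stokes matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Sabbah proved that a Stokes matrix Σ with Σ + Σ* ≥ 0 defines, under a condition on its diagonal blocks, a pure polarized twistor structure for all exponential factors, and they conjectured a converse. We show that it suffices for the numerical range of Σ to lie in some half-plane or, if Σ is quaternionic, for its quaternionic numerical range to contain no negative number. The conjecture is therefore false, even over ℤ. We prove that the half-plane condition is necessary for every indecomposable Σ having a block of size one, and for almost every Σ of any block type. Lastly, the set of Stokes matrices which are pure and polarized for all exponential factors is semi-algebraic if and only if at most one block has size greater than one.

**Contents.** Introduction. 1. Twistor structure attached to a Stokes matrix. 2. Rescaling of the exponential factors. 3. Sections of minimal growth. 4. Two blocks of size two. 5. The main theorem. Appendix: Proof of Lemma 2.4.

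## Introduction

Let $\Sigma$ be a block upper triangular matrix with $n$ invertible diagonal blocks, and let $C=(c_1,\dots,c_n)$ be complex numbers with increasing real parts. These data determine a meromorphic connection of exponential type with a sesquilinear pairing. Gluing its Deligne–Malgrange lattice to the conjugate dual lattice gives an integrable twistor structure $\mathcal T(C,\Sigma)$. When it is pure and polarized, it provides a solution of the $tt^*$ equations [CV], a pure polarized TERP structure if $\Sigma$ is real [Her], and a non-commutative Hodge structure if $\Sigma$ is rational [KKP]. We study the set $\mathcal P$ of matrices $\Sigma$ for which this happens for every $C$.

The closest earlier results are the following.

1. Hertling and Sabbah [HS, Th. 5.9], answering a conjecture of [HSe], proved that $\Sigma\in\mathcal P$ if $\Sigma+\Sigma^*\ge0$ and the diagonal blocks satisfy a positivity condition, called (P) below. They conjectured [HS, Rem. 5.10(4)] that conversely $\Sigma+\Sigma^*\ge 0$ for every $\Sigma\in\mathcal P$.
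2. For real unipotent matrices of size two, the converse follows from the theory of the third Painlevé equation (cf. [GH]).
3. For the symmetric exponential factors of the $tt^*$-Toda equations, global solutions are described by their Stokes data in [GIL], and the signature of $\Sigma+\Sigma^*$ is computed in [Ho].

The inequality $\Sigma+\Sigma^*\geq0$ says that the *numerical range* $\{v^*\Sigma v\}$ lies in the right half-plane. We consider two other conditions:

- (N): the numerical range lies in some closed half-plane bounded by a line through $0$;
- (N$_{\mathbb H}$): $\Sigma$ is a quaternionic matrix, and the quaternion $v^*\Sigma v$ is never a negative real number.

The main result (Theorem 5.1) has four parts. First, either condition, together with (P), implies $\Sigma\in\mathcal P$. This disproves the conjecture. The case (N) is essentially the theorem of [HS] tensored with an object of rank one, but the case (N$_{\mathbb H}$) cannot be obtained in that way. Second, if $\Sigma$ is indecomposable and has at least one block of size one, then (P) and (N) are *necessary and sufficient*. Third, they are necessary and sufficient for almost every complex matrix, and for almost every real matrix, whatever the sizes of the blocks.

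One would like an algebraic criterion valid without exception. The fourth part shows that there is none: as soon as two blocks have size at least two, $\mathcal P$ is not semi-algebraic. For all other block types, the first two parts determine $\mathcal P$ completely.

The proof in [HS] applies Sabbah's theorem [Sa] on the Fourier–Laplace transform to a unitary local system. We work instead with the Riemann–Hilbert form of the $tt^*$ equations, which goes back to Dubrovin [Du], and with the differential equation governing the rescaling $C\mapsto rC$. The limits $r\to\infty$ and $r\to0$ were studied in [HSe] and [Mo]; we prove directly the facts that we need, using a radial form of Simpson's main estimate [Si]. The new supersymmetric index has a limit $\mu$ as $r\to0$, and the question becomes whether two eigenvalues of $\mu$ can differ by more than one. The idea that an irreducible connection resists being unbalanced along an isomonodromic deformation is borrowed from [BHH] and [LL]. Non-unitary local systems which carry a variation of Hodge structure for every position of the punctures, as in [DT] and [Wu], are analogous to our examples.

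## 1. Twistor structure attached to a Stokes matrix

In this section we describe the twistor structure of [HS] by a clutching function.

### 1.1. Stokes matrices and their logarithms

Let $V=\mathbb C^N=V_1\oplus\dots\oplus V_n$ be a decomposition into coordinate blocks of sizes $m_i$, with projectors $P_i$. We write $M^*={}^t\overline M$ and $\operatorname{Re}M=(M+M^*)/2$, and $|M|$ is the Hilbert–Schmidt norm. A *Stokes matrix* is a block upper triangular matrix $\Sigma$ whose block diagonal part $\delta$ is invertible. By a rotation we take the generic direction $\theta_o$ of [HS] to be $0$. The exponential factors then vary in
$$\Omega=\{C\in\mathbb C^n\mid \operatorname{Re}c_1<\dots<\operatorname{Re}c_n\},$$
and we set $U=\sum c_iP_i$.

A *real* (resp. *quaternionic*) *structure* is an antiunitary map $J$ of $V$ preserving each $V_i$, with $J^2=1$ (resp. $J^2=-1$). The conditions of the introduction are as follows.

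- **(P)** For each $i$ and each $v\in V_i\smallsetminus\{0\}$, the number $v^*\Sigma v$ is nonzero, with argument in $(-\pi/2,\pi/2]$.
- **(N)** $\operatorname{Re}(e^{-i\pi\alpha}\Sigma)\ge0$ for some $\alpha\in\mathbb R$.
- **(N$_{\mathbb H}$)** $\Sigma$ commutes with a quaternionic structure $J$, and no $v$ satisfies both $v^*\Sigma v\in\mathbb R_{<0}$ and $(Jv)^*\Sigma v=0$.

A *logarithm* for $\Sigma$ is a block diagonal matrix $\Lambda$ such that $H:=\delta e^{-i\pi\Lambda}$ is Hermitian and $H\Lambda=\Lambda^*H$. A *block congruence* replaces $(\Sigma,\Lambda,H)$ by $(g^*\Sigma g,\,g^{-1}\Lambda g,\,g^*Hg)$, with $g$ block diagonal and invertible. If $H>0$, the choice $g=H^{-1/2}$ reduces us to $H=1$. Then $\Lambda$ is Hermitian and $\delta=e^{i\pi\Lambda}$.

**Lemma 1.1.** *There is a unique logarithm whose eigenvalues have real part in $(-1/2,1/2]$. For this logarithm, $H>0$ if and only if* (P) *holds.*

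We call it the *DM logarithm*.

*Proof.* Any logarithm satisfies $e^{2\pi i\Lambda}=M:=\delta^{*-1}\delta$, whence uniqueness. Let $\Lambda$ be the solution of this equation with spectrum in the given strip. Since $M^{*-1}=\delta M\delta^{-1}$ and the strip is stable under conjugation, $\Lambda^*=\delta\Lambda\delta^{-1}$. Hence $H\Lambda=\Lambda^*H$ and $H^*=\delta e^{i\pi\Lambda}M^{-1}=H$.

If $H=1$, (P) is clear. Conversely, under (P), compactness gives $\operatorname{Re}(e^{-i\epsilon}\delta)>0$ for small $\epsilon>0$. So $\delta$ is block congruent to a diagonal matrix. Its entries have arguments in $(-\pi/2,\pi/2]$, and thus $H>0$. ∎

### 1.2. The clutching function

Let $\Pi_+,\Pi_-\subset\mathbb P^1$ be the closed upper and lower half-planes, on which $\arg z$ lies in $[0,\pi]$ and $[-\pi,0]$ respectively. Set $\sigma z=-1/\bar z$ and
$$D(z)=z^{-\Lambda}e^{U/z+U^*z}.$$
A local section of $\mathcal T(C,\Sigma,\Lambda)$ is a pair of holomorphic $V$-valued functions $y_\pm$ on $\Pi_\pm\smallsetminus\{0,\infty\}$ such that
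$$y_-=\Sigma y_+\ \text{ on }\mathbb R_{>0},\qquad y_-=\Sigma^*y_+\ \text{ on }\mathbb R_{<0},\tag{1.1}$$
and such that $f_+=Dy_+$ and $f_-=D\delta^{-1}y_-$ are bounded near $0$ and $\infty$. We call $y_\pm$ the *flat coordinates* and $f_\pm$ the *normalized coordinates*. The connection is the derivative of the flat coordinates.

Condition (1.1) reads $f_-=Gf_+$ on the circle $\mathbb R\cup\{\infty\}$. The matrix $G$ is unipotent, upper triangular on $\mathbb R_{>0}$ and lower triangular on $\mathbb R_{<0}$. Since $C\in\Omega$, $G-1$ decays exponentially at $0$ and $\infty$. Thus $G$ is smooth, and $\mathcal T$ is the vector bundle of degree zero with clutching function $G$. By Birkhoff factorization [PS, Chap. 8], the $f_\pm$ are smooth up to the boundary. They have the same Taylor series at $0$ and at $\infty$.

The formula
$$k(y,y')(z)=y'_\mp(\sigma z)^*\,y_\pm(z)=f'_\mp(\sigma z)^*Hf_\pm(z)\qquad(z\in\Pi_\pm)\tag{1.2}$$
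defines a flat pairing which is nondegenerate on all of $\mathbb P^1$. We say that $\mathcal T$ is *pure* if the bundle is trivial, and *polarized* if moreover $k$ is positive definite on global sections. For the DM logarithm we write $\mathcal T(C,\Sigma)$.

This is the structure of [HS, Th. 5.9], with the connection shifted by $\frac12dz/z$. Indeed, the coordinates $x_\pm=z^{1/2}y_\pm$ have the transition matrices $\Sigma$ and $-\Sigma^*$ used there. For the connection making them flat, the formal type at $0$ is
$$d-U\,d(1/z)+(\Lambda+\tfrac12)\,dz/z.$$
The residues have real part in $(0,1]$, so the lattice is the Deligne–Malgrange lattice. On the upper unit half-circle, the skew-Hermitian pairing is $h=x'_-(-z)^*x_+(z)=ik$, so that $-2\pi ih=2\pi k$. Finally, (1.2) identifies the lattice at $\infty$ with the conjugate dual of the lattice at $0$. The orientation is the one for which $\Sigma=1$ is polarized, as in [HS].

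### 1.3. Natural operations

The construction is compatible with block congruences and with direct sums, where some blocks of a summand may be zero. We call $\Sigma$ *indecomposable* if it is not block congruent to a nontrivial direct sum.

The matrices $G$ and $H$ are unchanged when a constant is added to all the $c_i$. They are also unchanged by the *twist*
$$(\Sigma,\Lambda)\longmapsto(e^{-i\pi\alpha}\Sigma,\ \Lambda-\alpha),\qquad\alpha\in\mathbb R.$$

A real or quaternionic structure $J$ is *compatible* with $(\Sigma,\Lambda)$ if $J\Sigma=\Sigma J$ and $J\Lambda=-\Lambda J$. Then $J$ commutes with $H$, and $J^{-1}D(z)J=D(1/\bar z)$. So $y(z)\mapsto Jy(1/\bar z)$ acts on global sections, and it is antiunitary for $k$.

If $J$ commutes with $\Sigma$ and (P) holds, the numerical range of $\delta$ is stable under conjugation. The DM logarithm then has its eigenvalues in $(-1/2,1/2)$, and by uniqueness it is compatible with $J$.

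By a *sub-connection* we mean a sub-connection of the germ at $0$ of the meromorphic bundle.

**Lemma 1.2.** *Assume that $H=1$ for the DM logarithm. A sub-connection of rank $d$ gives a graded subspace $V'\subset V$ of dimension $d$ which is stable under $\Sigma$ and $\Sigma^*$. In particular, if $\Sigma$ is indecomposable, there is no proper nonzero sub-connection.*

*Proof.* Connections of exponential type and Stokes data form equivalent categories [HS, §2]. We therefore get graded subspaces $V',V''$ of dimension $d$ with $\Sigma V'=\Sigma^*V'=V''$. Taking diagonal parts gives $\delta V'=\delta^*V'=V''$. So $V'$ is stable under $e^{2\pi i\Lambda}$, hence under $\Lambda$, and $V''=e^{i\pi\Lambda}V'=V'$. The orthogonal complement of $V'$ is also graded and stable. ∎

### 1.4. Large exponential factors

The bundle is trivial if and only if there are invertible matrix functions $F_\pm$, smooth on $\Pi_\pm$ and holomorphic inside, with $F_-=GF_+$. This is an open condition on the smooth loop $G$, and the solution with $F(0)=1$ depends continuously on $G$ [PS, Chap. 8].

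**Lemma 1.3.** *Let $(C,\Sigma,\Lambda)$ vary in a compact set. There is $R$ such that, for $r\geq R$, the structure $\mathcal T(rC,\Sigma,\Lambda)$ is pure and $k$ has the signature of $H$.*

*Proof.* The entries of $G-1$ and their derivatives are bounded by polynomials in $r$ and $|z|^{\pm1}$ times $e^{-\epsilon r(|z|+1/|z|)}$. So $G\to1$ in the $C^\infty$ topology. Hence $F\to1$, and the Gram matrix $F(\infty)^*HF(0)$ tends to $H$. ∎

Suppose that $H>0$ and that $\mathcal T$ is pure and polarized. For an orthonormal basis of global sections, let $\Phi_\pm$ and $F_\pm$ be the matrices of flat and normalized coordinates. Then
$$\Phi_+(\sigma z)^*\Phi_-(z)=1,\qquad F(\infty)^*HF(0)=1.\tag{1.3}$$
Exactly one such basis has $H^{1/2}F(0)$ positive definite. We call it the *canonical basis*. It depends continuously on the data. Since $H^{1/2}F(\infty)$ is also positive definite, uniqueness gives
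$$J\Phi_\pm(1/\bar z)J^{-1}=\Phi_\pm(z)\tag{1.4}$$
for any compatible $J$.

## 2. Rescaling of the exponential factors

In this section we follow $\mathcal T(e^sC,\Sigma,\Lambda)$ as $s\to-\infty$, and we prove the sufficient conditions for purity. A dot denotes $d/ds$, and $K$ denotes various constants.

### 2.1. The differential equation

Let $\mathcal T$ be pure and polarized, with $H>0$ and canonical basis $\Phi$. The matrix
$$A=\Phi^{-1}z\partial_z\Phi=F^{-1}(U/z+\Lambda-U^*z)F+F^{-1}z\partial_zF$$
is holomorphic on $\mathbb C^*$, with at most simple poles at $0$ and $\infty$. By (1.3), $A(\sigma z)^*=A(z)$. Therefore
$$A=X/z+Q-X^*z,\qquad Q=Q^*,$$
with $X$ conjugate to $U$. Since $\det G=1$, $\det F$ is constant and $\operatorname{tr}Q=\operatorname{tr}\Lambda$.

We take $(X,Q)$ as the value at $s=0$ of a solution of the radial $tt^*$ equation
$$\dot X=X-[Q,X],\qquad \dot Q=2[X^*,X].\tag{2.1}$$
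We extend $\Phi$ by $\dot\Phi=\Phi B$, where $B=-X/z-X^*z$.

**Lemma 2.1.** *As long as the solution exists, $\mathcal T(e^sC,\Sigma,\Lambda)$ is pure and polarized, with orthonormal basis $\Phi(s,\cdot)$, and $z\partial_z\Phi=\Phi A$.*

*Proof.* Equation (2.1) says that $\dot A-z\partial_zB=[A,B]$. So the relation $z\partial_z\Phi=\Phi A$ persists. The relations (1.1) persist, and so does the first relation in (1.3), because $B(\sigma z)^*=-B(z)$. Next,
$$\frac d{ds}\Phi(s,e^sw)=\Phi(s,e^sw)\,(Q-2e^swX^*).\tag{2.2}$$
Thus $\Phi(s,e^sw)$ is the product of $\Phi(0,w)$ with an invertible entire matrix, and the columns of $\Phi(s,\cdot)$ form a basis of the lattice at $0$ for $e^sC$. At $\infty$ one argues in the same way with $\Phi(s,e^{-s}w)$ and $B-A=-Q-2X/z$. ∎

If $J$ is compatible, (1.4) gives
$$JXJ^{-1}=X^*,\qquad JQJ^{-1}=-Q.\tag{2.3}$$
The flow preserves both (2.3) and (1.4).

### 2.2. The limit at scale zero

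**Lemma 2.2.** *Assume that the solution exists on $(-\infty,0]$. Then $Q(s)$ has a limit $\mu$ as $s\to-\infty$, and*
$$|X(s)|\le\kappa/|s|,\qquad|Q(s)-\mu|\le4\kappa^2/|s|\qquad(s<0),$$
*where $\kappa$ depends only on $N$ and on an upper bound for $|U|$.*

*Proof.* We may assume that $u=|X|^2$ never vanishes. The operator $1-\operatorname{ad}Q$ is self-adjoint, and (2.1) gives
$$\dot u=2\langle\dot X,X\rangle,\qquad\ddot u=4|\dot X|^2+4|[X,X^*]|^2.$$
By the Cauchy–Schwarz inequality, $(\log u)''\ge4|[X,X^*]|^2/u$.

The squared moduli of the eigenvalues of $X$ have sum $u_0=e^{2s}|U|^2$. Henrici's inequality [Hen] states that $0\le u-u_0\le K_N|[X,X^*]|$, with $K_N>0$ depending only on $N$. Hence $(\log u)''\ge c(u-2u_0)$ with $c=4/K_N^2$. The function $\phi=\log u+cu_0/2$ thus satisfies $\phi''\ge\beta e^\phi$ on $(-\infty,0]$, where $\beta=ce^{-c|U|^2/2}$.

On $(-\ell,0)$, the function
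$$\psi=\log\frac{2\pi^2}{\beta\ell^2\sin^2(\pi s/\ell)}$$
satisfies $\psi''=\beta e^\psi$ and tends to $+\infty$ at both ends. Considering a maximum of $\phi-\psi$ shows that $\phi\le\psi$. Letting $\ell\to\infty$ gives $u\le2/(\beta s^2)$. The assertion on $Q$ follows from $|\dot Q|\le4u$. ∎

We call $(C,\Sigma,\Lambda)$ *admissible* if $\mathcal T(rC,\Sigma,\Lambda)$ is pure and polarized for all $r>0$. In this case $H>0$, by Lemma 1.3. The solution of (2.1) exists on $\mathbb R$, since by Lemma 2.1 the norms $|X|$ and $|Q|$ agree with those computed in the canonical bases, which are continuous on $\mathbb R$.

So $\mu$ is defined, and $\operatorname{tr}\mu=\operatorname{tr}\Lambda$. We denote its smallest and largest eigenvalues by $\mu_-$ and $\mu_+$, and we call $\mu_+-\mu_-$ the *width*.

**Proposition 2.3.** *Admissible triples form a closed subset of the set of triples with $H>0$, and $\mu$ is continuous on this subset.*

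*Proof.* Consider a sequence of admissible triples converging to a triple with $H>0$. After multiplying the exponential factors by a large number, the limit is pure and polarized for all $r\geq1$, and the initial values for (2.1) converge. The bound on $X$ in Lemma 2.2 passes to the limiting solution wherever it is defined. It also bounds $\dot Q$, so this solution exists on $(-\infty,0]$. Lemma 2.1 gives admissibility. Continuity of $\mu$ follows from the uniform bound on $Q(s)-\mu$. ∎

For an admissible triple, the equation $\dot\Phi=\Phi B$ and Lemma 2.2 give
$$|\Phi(s,z)^{\pm1}|\le K|s|^K\qquad(s\le-1,\ \tfrac12\le|z|\le1),\tag{2.4}$$
with locally uniform constants.

Set $g_s=\Phi_+(s,1)$ and $T_s=g_s^{-1}\Phi_+(s,-1)$. The matrix $T_s$ is obtained by integrating $z\partial_z\Phi=\Phi A$ along the upper unit half-circle, so $T_s\to e^{i\pi\mu}$. By (1.1) and (1.3),
$$g_s^*\Sigma g_s=T_s^{*-1}\longrightarrow e^{i\pi\mu}\qquad(s\to-\infty).\tag{2.5}$$
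In particular, $e^{2\pi i\mu}$ has the same characteristic polynomial as $\Sigma^{*-1}\Sigma$.

**Lemma 2.4.** *If an admissible triple has width at most $1$, then $\Sigma$ satisfies* (N).

For width less than $1$ this follows at once from (2.5). The general case is proved in the appendix.

### 2.3. A continuity argument

**Proposition 2.5.** *If $\Sigma$ satisfies* (P) *and one of* (N), (N$_{\mathbb H}$)*, then $(C,\Sigma)$ is admissible for every $C\in\Omega$. If* (N) *holds with a strict inequality, the width is less than $1$.*

*Proof.* We normalize $H=1$. Under (N), the eigenvalues of $\Lambda$ lie in $[\alpha-\frac12,\alpha+\frac12]+2\mathbb Z$. They differ by less than $1$, so they lie in a single one of these intervals. After a twist we may therefore assume that $\operatorname{Re}\Sigma\ge0$ and that $\Lambda$ has its eigenvalues in $[-\frac12,\frac12]$. Under (N$_{\mathbb H}$) we do not twist, and $J$ is compatible.

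Let $\mathfrak p=\operatorname{End}V$ in the first case and $\mathfrak p=\{X\mid JXJ^{-1}=X^*\}$ in the second. For $t\in[0,1]$ put
$$\Sigma_t=(1-t)\Sigma+t,\qquad\Lambda_t=\tfrac1\pi\arg\big((1-t)e^{i\pi\Lambda}+t\big).$$
Then $\Lambda_t$ is a logarithm for $\Sigma_t$ with $H_t>0$, compatible with $J$ in the second case. For $t>0$, the hypothesis and compactness of the unit sphere give $\epsilon_t>0$ such that
$$|v^*\Sigma_tv|+|(Jv)^*\Sigma_tv|\ge\epsilon_t|v|^2\qquad(v\in V),\tag{2.6}$$
where the term containing $J$ is omitted in the first case.

By Lemma 1.3 we may rescale $C$ so that $\mathcal T(rC,\Sigma_t,\Lambda_t)$ is pure and polarized for all $r\ge1$ and all $t$. By (2.3), the corresponding solutions have $X\in\mathfrak p$, and $\operatorname{ad}Q$ preserves $\mathfrak p$. Let $I$ be the set of $t\in(0,1]$ for which the triple is admissible and $\operatorname{ad}\mu_t<1$ on $\mathfrak p$. It contains $1$, where $X=e^sU$ and $Q=0$.

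*The set $I$ is open.* Let $t\in I$. There is $\gamma>0$ such that $\frac d{ds}|X|\ge\gamma|X|$ as long as $X\in\mathfrak p$ and $Q$ stays close to $\mu_t$. So, as $s$ decreases from a value $s_1$, $X$ decays exponentially and $Q$ moves by at most $2|X(s_1)|^2/\gamma$. Every such solution which comes close enough to $(0,\mu_t)$ therefore exists for all earlier times, and its limit is close to $\mu_t$. By continuous dependence on initial values, this applies to all parameters near $t$.

*The set $I$ is closed in $(0,1]$.* At a limit point $t$, Proposition 2.3 gives admissibility, and $\operatorname{ad}\mu\le1$ on $\mathfrak p$ for $\mu=\mu_t$. In the second case, $g_s$ commutes with $J$ by (1.4). Applying (2.6) to $g_sv$ and using (2.5), we see that $g_s$ is bounded. A limit point $g$ satisfies $g^*\Sigma_tg=e^{i\pi\mu}$, so it is invertible. Thus $e^{i\pi\mu}$ also satisfies an inequality (2.6).

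Suppose that $[\mu,Y]=Y$ for some nonzero $Y\in\mathfrak p$. Choose a unit eigenvector $u$ of $\mu$ with $Yu\neq0$, and put $u'=Yu/|Yu|$ and $v=u+u'$. The eigenvalues of $u'$ and $u$ differ by $1$, so $v^*e^{i\pi\mu}v=0$. In the second case,
$$\langle Yu,Ju\rangle=\langle u,JYu\rangle=\langle J^2Yu,Ju\rangle=-\langle Yu,Ju\rangle .$$
Hence $Jv$ is orthogonal to both $u$ and $u'$, and $(Jv)^*e^{i\pi\mu}v=0$ as well. This contradicts (2.6), so $t\in I$.

Therefore $I=(0,1]$, and Proposition 2.3 gives admissibility at $t=0$. If (N) is strict, then (2.6) also holds at $t=0$, and the last argument gives $\operatorname{ad}\mu_0<1$. ∎

## 3. Sections of minimal growth

In this section $(C,\Sigma)$ is admissible for the DM logarithm, and $H=1$. We show that a width greater than $1$ obstructs deformations of $C$ and of $\Sigma$.

Let $\mathcal H$ be the restriction of $\mathcal T(C,\Sigma)$ to $\mathbb C$, whose coordinate we now call $w$. We drop the invertible entire factor $e^{U^*w}$ from $D$. A section of the dual bundle $\mathcal H^\vee$ is a pair of row vectors $\eta_\pm$ with $\eta_+=\eta_-\Sigma$ on $\mathbb R_{>0}$ and $\eta_+=\eta_-\Sigma^*$ on $\mathbb R_{<0}$. Its normalized coordinates $\varphi_+=\eta_+D^{-1}$ and $\varphi_-=\eta_-\delta D^{-1}$ are bounded near $0$.

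### 3.1. Existence

Let $\mathcal F$ be one of $\mathcal H$, $\mathcal H^\vee$, $\operatorname{End}\mathcal H$. The smallest eigenvalue $a$ of $\mu$ acting on $V$, $V^\vee$, $\operatorname{End}V$ is respectively $\mu_-$, $-\mu_+$, $\mu_--\mu_+$. Let $m$ be its multiplicity. We denote by $E(\mathcal F)$ the space of sections of $\mathcal F$ over $\mathbb C$ whose flat coordinates are $O(|w|^{a+\epsilon})$ at infinity for every $\epsilon>0$.

**Lemma 3.1.**

1. *We have $1\le\dim E(\mathcal F)\le m$.*
2. *Assume that $\mu_-$ is simple. Let $\Sigma^\nu\to\Sigma$ be a sequence of matrices with diagonal part $\delta$, all admissible at $C$. After passing to a subsequence, there are sections $y^\nu$ of the corresponding bundles whose normalized coordinates converge, uniformly on bounded sets, to those of a generator of $E(\mathcal H)$. For each $\epsilon>0$ they satisfy $|y^\nu_\pm(w)|\le K|w|^{\mu_-+\epsilon}$ for $|w|\ge1$ and $\nu$ large, with $K$ independent of $\nu$.*

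*Proof.* We treat $\mathcal F=\mathcal H$. In the other cases one uses the induced bases.

Write a section as $y(w)=\Phi(s,z)\xi_s(z)$ with $z=e^sw$. Then $\xi_s$ is entire, and (2.2) gives
$$\dot\xi_s=-(L+R_s)\xi_s,\qquad L=z\partial_z+\mu,\qquad R_s=Q-\mu-2zX^*.$$
On the Hardy space $H^2$ of the unit disc, $L$ is self-adjoint. Its lowest eigenvalue is $a$, with multiplicity $m$, and the others are at least $a+\gamma$ for some $\gamma>0$. Moreover $\|R_s\|\le\epsilon_s:=K/|s|$. Choose $s_0\leq-1$ such that $\epsilon_s\le\gamma/5$ for $s\le s_0$.

Let $p$ and $q$ be the norms of the projections of $\xi_s$ to the lowest eigenspace and to its orthogonal complement. Then
$$\dot p\ge-ap-\epsilon_s(p+q),\qquad\dot q\le-(a+\gamma)q+\epsilon_s(p+q).$$
In particular, the inequality $q\le p$ is preserved as $s$ increases up to $s_0$.

If $y\ne0$ and $p(s_0)=0$, it follows that $q>p$ for all $s\le s_0$. Then $\dot q\le-(a+\gamma/2)q$, so $q$ grows at least like $e^{(a+\gamma/2)|s|}$. By (2.4), $y\notin E(\mathcal H)$. This proves that $\dim E(\mathcal H)\le m$.

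For existence, take the section for which $\xi_{-\ell}$ is a nonzero vector of the lowest eigenspace, scaled so that $p(s_0)=1$. On $[-\ell,s_0]$ we have $q\le p$ and $\dot p\ge-(a+2\epsilon_s)p$. Hence
$$\|\xi_s\|\le K|s|^Ke^{a|s|},\tag{3.1}$$
independently of $\ell$. By Montel's theorem, a subsequence converges as $\ell\to\infty$ to a section with $p(s_0)=1$ which satisfies (3.1) for all $s\le s_0$. Evaluating on $|z|=\frac12$ and using (2.4), we get $|y_\pm(w)|\le K|w|^a(\log|w|)^K$ for large $|w|$. This proves (1).

In the situation of (2), $\mu^\nu\to\mu$. Since $\mu_-$ is simple, $\gamma$, $s_0$ and all the constants can be chosen independently of $\nu$. A second application of Montel's theorem gives (2). ∎

### 3.2. Moving one exponential factor

**Proposition 3.2.** *Assume that $\Sigma$ is indecomposable, that $m_l=1$ for some $l$, and that $(C,\Sigma)$ is admissible for all $C$ in a nonempty open subset of $\Omega$. Then the width is at most $1$ on this subset.*

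*Proof.* The eigenvalues of $\mu$ are continuous in $C$, and they are constant modulo $\mathbb Z$ by (2.5). So they are locally constant. Suppose that the width exceeds $1$. Let $c_l$ vary in a small disc, the other $c_i$ being fixed.

The bundles $\mathcal H$ form a holomorphic family, because the clutching function near $0$ is holomorphic in $c_l$. Their local system on $\mathbb C^*$ is constant. The growth condition defining $E(\mathcal H)$ is membership in a Deligne lattice at infinity, and this lattice does not depend on $c_l$. Hence $E(\mathcal H)$ is the space of sections of a holomorphic family of bundles on $\mathbb P^1$, and so is $E(\mathcal H^\vee)$. By Grauert's semicontinuity and base change theorems, these spaces form holomorphic vector bundles over some smaller disc.

Let $y$ and $\eta$ be holomorphic sections of these two bundles, with normalized coordinates $f$ and $\varphi$. Write $\partial=\partial/\partial c_l$. Then $w\,\partial y$ has normalized coordinates $w\,\partial f-P_lf$, so it is a section of $\mathcal H$. The function $\eta\cdot w\,\partial y$ is entire and is $O(|w|^{1+\mu_--\mu_++\epsilon})$. It therefore vanishes, and evaluation at $w=0$ gives
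$$\varphi(0)P_lf(0)=0 .$$
Since $P_l$ has rank one, either $P_lf(0)\equiv0$ for all $y$, or $\varphi(0)P_l\equiv0$ for all $\eta$.

Consider the first case. Then $\partial y$ is itself a section of $E(\mathcal H)$, so $\partial$ is a connection on this bundle. Take a nonzero horizontal section $y$. Its flat coordinates do not depend on $c_l$. Thus $e^{c/w}P_ly_+(w)$ has moderate growth as $w\to0$ in $\Pi_+$, for every $c$ in a disc. Applying this to four points surrounding the centre $c$ of the disc, we obtain
$$|e^{c/w}P_ly_+(w)|\le Ke^{-\epsilon/|w|}\qquad(w\in\Pi_+,\ |w|\le1).$$
In the variable $\tau=1/w$, this is a bounded holomorphic function on the half-plane $\operatorname{Im}\tau\le-1$ whose logarithmic integral along the boundary is $-\infty$. So it vanishes identically.

Consequently $P_ly_+=0$, and $y$ generates a proper nonzero sub-connection. This contradicts Lemma 1.2. In the second case, the same argument gives a proper nonzero sub-connection of the dual, and we apply Lemma 1.2 to its annihilator. ∎

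### 3.3. Moving the Stokes matrix

**Lemma 3.3.** *In the situation of Lemma 3.1(2), assume that the width exceeds $1$ and that $(\Sigma^\nu-\Sigma)/|\Sigma^\nu-\Sigma|\to\Delta$. Then, for $y\in E(\mathcal H)$ and $\eta\in E(\mathcal H^\vee)$,*
$$\int_0^\infty\eta_-\Delta\,y_+\,dw+\int_{-\infty}^0\eta_-\Delta^*y_+\,dw=0.\tag{3.2}$$

*Proof.* The functions $\eta_\pm y^\nu_\pm$ are holomorphic in the half-planes, bounded near $0$, and $O(|w|^{-1-\epsilon})$ at infinity. By Cauchy's theorem their integrals over $\mathbb R$ vanish. Their difference is $\eta_-(\Sigma^\nu-\Sigma)y_+^\nu$ on $\mathbb R_{>0}$ and $\eta_-(\Sigma^\nu-\Sigma)^*y^\nu_+$ on $\mathbb R_{<0}$.

Divide by $|\Sigma^\nu-\Sigma|$ and pass to the limit by dominated convergence. At infinity this is justified by Lemma 3.1(2). Near $0$ the integrands decay exponentially, uniformly in $\nu$, because $\Sigma^\nu-\Sigma$ is strictly block upper triangular. ∎

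**Proposition 3.4.** *Fix $C$ and the block sizes. The admissible matrices of width greater than $1$ form a Lebesgue null set, both among complex and among real Stokes matrices.*

*Proof.* If $n=1$, then $\mu=\Lambda$ and the set is empty. Let $n\ge2$, and suppose that the set has positive measure.

*Choice of a point.* We discard the null set where $\operatorname{Re}\delta$ is singular. Where $\operatorname{Re}\delta>0$ the DM logarithm is continuous, so our set is measurable by Proposition 2.3. We also discard the set where $\Sigma^{*-1}\Sigma$, or a diagonal block of $\delta^{*-1}\delta$, has a multiple eigenvalue. This is a proper algebraic subset: the matrix with $1$ on the diagonal and $-1$ just above it has $\det(\Sigma-x\Sigma^*)=\sum_{j=0}^N(-x)^j$, and its diagonal blocks have the same form.

By Fubini's theorem, there is a $\delta$ for which the remaining set of off-diagonal parts has positive measure. Normalize $H=1$. Only finitely many lines contained in the blocks are stable under $\delta$, and stability of such a line under $\Sigma$ and $\Sigma^*$ is a nontrivial linear condition on the off-diagonal part. By Lemma 1.2, we can therefore choose a density point $\Sigma$ having no sub-connection of rank one. The eigenvalues of $\mu$ are simple there. Let $y$ and $\eta$ generate $E(\mathcal H)$ and $E(\mathcal H^\vee)$.

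At a density point every direction is a limit of secants. So (3.2) holds for all strictly block upper triangular $\Delta$, complex or real according to the case. In the complex case, one term is linear in $\Delta$ and the other is antilinear, so both vanish. In the real case, $\mu_+=-\mu_-$ by (2.3), and we may take $\eta_\pm(w)={}^ty_\mp(-w)$. The two terms are then equal, so again both vanish.

Let $\rho=y\otimes\eta\in E(\operatorname{End}\mathcal H)$, with flat coordinates $\rho_\pm=y_\pm\eta_\pm$. Using the triangularity of $\Sigma$ and $\Sigma^*$, we obtain
$$\int_0^\infty P_i\rho_\pm P_j\,dw=0\quad(j<i),\qquad\int_{-\infty}^0P_i\rho_\pm P_j\,dw=0\quad(j>i).\tag{3.3}$$

*A primitive of $\rho$.* Since $\rho_\pm=O(|w|^{-1-\epsilon})$, the formula $\chi_\pm(w)=-\int_w^\infty\rho_\pm\,dw$ defines a section $\chi$ of $\operatorname{End}\mathcal H$ on $\mathbb C^*$. We claim that it is meromorphic at $0$.

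Let $j<i$ and $\tau=1/w$. By (3.3) and Cauchy's theorem,
$$P_i\chi_\pm(1/\tau)P_j=\int_0^\infty P_i\,\rho_\pm\Big(\frac1{\tau+x}\Big)P_j\,\frac{dx}{(\tau+x)^2}.$$
For $|\tau+x|\ge1$, the integrand is bounded by $K|\tau+x|^K|e^{(c_j-c_i)(\tau+x)}|$. For $|\tau+x|\le1$, it is bounded by $K|\tau+x|^{\epsilon-1}$. As $\operatorname{Re}(c_j-c_i)<0$, the integral is $O(|\tau|^K|e^{(c_j-c_i)\tau}|)$ for $|\tau|\geq1$. For $j>i$ one integrates in the opposite direction, and for $i=j$ moderate growth is clear. The normalized coordinates of $\chi$ thus have moderate growth, which proves the claim.

The Laurent series of $\chi$ and $\rho$ in normalized coordinates satisfy
$$\partial_w\hat\chi+[U/w^2+\Lambda/w,\hat\chi]=\hat\rho,$$
and $\hat\rho$ has no pole. So the off-diagonal blocks of $\hat\chi$ are divisible by $w^2$. In the diagonal blocks, the coefficient of $w^d$ is killed by $d+\operatorname{ad}\Lambda$ for $d\le0$. The eigenvalues of $\operatorname{ad}\Lambda$ lie in $(-1,1)$. Hence $\chi$ is holomorphic at $0$, and $\chi(0)$ is block diagonal and commutes with $\Lambda$. Since each block of $\Lambda$ has simple eigenvalues, $\chi(0)$ is diagonalizable.

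On the other hand, the functions $\operatorname{tr}\chi^d$, for $d\geq1$, are entire and tend to $0$ at infinity. So $\chi$ is nilpotent, and $\chi(0)=0$.

*Conclusion.* Now $\chi/w$ belongs to $E(\operatorname{End}\mathcal H)$, which is the line spanned by $\rho$ by Lemma 3.1. Differentiating $\chi=cw\rho$ shows that $\rho_+$ is a power of $w$ times a constant matrix. So $y_+$ takes its values in a fixed line, and $y$ generates a sub-connection of rank one. This contradicts the choice of $\Sigma$. ∎

## 4. Two blocks of size two

In this section $n=2$ and $m_1=m_2=2$. We construct elements of $\mathcal P$ of width greater than $1$, and we use (3.2) to show that they obey a transcendental constraint.

Here $\Sigma\in\mathcal P$ if and only if $(C_0,\Sigma)$ is admissible, where $C_0=(0,1)$. Indeed, up to translation $C=re^{i\vartheta}C_0$ with $|\vartheta|<\pi/2$. The substitution $z\mapsto e^{i\vartheta}z$ replaces $C$ by $rC_0$ and rotates the clutching line. One rotates the line back by analytic continuation, as $G-1$ decays exponentially in the sectors swept out.

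### 4.1. Deformations of a direct sum

Let $V_i$ have basis $e_i',e_i''$, and put $V'=\langle e_1',e_2'\rangle$ and $V''=\langle e_1'',e_2''\rangle$. On these two planes consider
$$\Sigma'=\begin{pmatrix}e^{-3\pi i/10}&2\sin(3\pi/10)\\0&e^{-3\pi i/10}\end{pmatrix},\qquad\Sigma''=\begin{pmatrix}e^{\pi i/5}&5^{1/4}\\0&e^{2\pi i/5}\end{pmatrix}.$$
They satisfy (P), and they satisfy (N) strictly, with $\alpha=-3/10$ and $\alpha=3/10$ respectively. By Proposition 2.5 they are admissible, of width less than $1$.

For a triangular matrix with diagonal entries $e^{i\pi\lambda_1},e^{i\pi\lambda_2}$ and corner entry $b$, the eigenvalues $e^{2\pi i\theta}$ of $\Sigma^{*-1}\Sigma$ are given by
$$|b|^2=4\sin\pi(\theta-\lambda_1)\sin\pi(\theta-\lambda_2).$$
Note that $4\sin(\pi/5)\sin(2\pi/5)=\sqrt5$. Using $\operatorname{tr}\mu=\operatorname{tr}\Lambda$ and the bound on the width, we find that $\mu$ has eigenvalues $-\frac35,0$ for $\Sigma'$, and $0,\frac35$ for $\Sigma''$.

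For $0<t<1/10$, put $\Sigma_t=\Sigma'\oplus e^{i\pi t}\Sigma''$. The twisted logarithm is still the DM logarithm, so $\Sigma_t\in\mathcal P$. The eigenvalues of its limit $\mu$ are $-\frac35,\,0,\,t,\,\frac35+t$. For $x\in\mathbb C^2$, let
$$\Delta(x)=x_1\,e_1''e_2'^{\,*}+x_2\,e_1'e_2''^{\,*}.$$

**Lemma 4.1.** *For each $t$ and each sufficiently small $\varrho>0$, there is $x$ with $|x|=\varrho$ and $\Sigma_t+\Delta(x)\in\mathcal P$.*

*Proof.* By Lemma 1.3, we may rescale $C_0$ so that purity and polarization hold for all $r\ge1$ and all small $x$. It remains to find $x$ for which (2.1) has a solution on $(-\infty,0]$.

Let $\iota$ be conjugation by $1_{V'}\oplus(-1_{V''})$. It preserves (2.1) and fixes $\mu$. By uniqueness of the canonical basis, it exchanges the solutions attached to $x$ and $-x$.

The linearization of (2.1) at the zero $(0,\mu)$ is $\dot X=(1-\operatorname{ad}\mu)X$, $\dot Q=0$. The operator $1-\operatorname{ad}\mu$ has one negative eigenvalue, namely $-\frac15-t$, and the others are positive. Write $X=X^-+X^+$ accordingly. Then $X^-$ lies in a complex line of $\operatorname{Hom}(V',V'')$, on which $\iota=-1$.

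By the centre-unstable manifold theorem [Va], there is near $(0,\mu)$ a locally invariant $C^1$ graph $X^-=\psi(X^+,Q)$, with $d\psi(0,\mu)=0$, which contains all nearby zeros of the vector field. It can be chosen $\iota$-invariant, by using a radial cut-off function in its construction. Since every $(0,Q)$ is a zero, $\psi(0,Q)=0$.

On this graph we therefore have, close to $(0,\mu)$,
$$|X^-|\le|X^+|,\qquad \tfrac d{ds}|X^+|\ge\gamma|X^+|,\qquad|\dot Q|\le8|X^+|^2,$$
for some $\gamma>0$. A solution which meets the graph close enough to $(0,\mu)$ thus exists for all earlier times.

Fix $s_1\ll0$. For small $x$, the solution exists on $[s_1,0]$ and is close to $(0,\mu)$ at $s_1$. The value of $X^--\psi(X^+,Q)$ at $s_1$ is a continuous odd function of $x$, with values in a real plane. By the Borsuk–Ulam theorem it has a zero on the $3$-sphere $|x|=\varrho$. ∎

### 4.2. A quotient of Mellin transforms

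**Proposition 4.2.** *For two blocks of size two, $\mathcal P$ is not semi-algebraic.*

*Proof.* We take $C=C_0$. Let $y$ generate $E(\mathcal H)$ for $\Sigma'$, and let $\eta$ generate $E(\mathcal H^\vee)$ for $\Sigma''$. Denote their normalized coordinates by $f$ and $\varphi$.

Both components of $f(0)$ are nonzero. Otherwise $Uf(0)=c_if(0)$ for some $i$, and $w\partial_wy-c_iy/w$ belongs to $E(\mathcal H)=\mathbb Cy$. Then $y$ generates a sub-connection of rank one, contrary to Lemma 1.2. In the same way, both components of $\varphi(0)$ are nonzero.

For $\Sigma_t$, the space $E(\mathcal H)$ is still generated by $y$. The space $E(\mathcal H^\vee)$ has a generator whose flat coordinate on $\Pi_-$ is $w^{-t}\eta_-$. Set
$$I_1(t)=\int_0^\infty\eta_{-,1}(w)\,y_{+,2}(w)\,w^{-t}dw,\qquad I_2(t)=\int_0^\infty\eta_{-,2}(-w)\,y_{+,1}(-w)\,w^{-t}dw.$$
These functions are holomorphic for $\operatorname{Re}t>-1/5$. As $w\to0$, their integrands are asymptotic to nonzero multiples of $w^{-1/2-t}e^{-1/w}$ and $w^{-7/10-t}e^{-1/w}$. So, as $t\to+\infty$, $I_1$ and $I_2$ are asymptotic to nonzero multiples of $\Gamma(t-\frac12)$ and $\Gamma(t-\frac3{10})$. Hence
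$$R(t):=|I_2(t)/I_1(t)|^2\sim c\,t^{2/5},\qquad c>0.\tag{4.1}$$

For $0<t<1/10$, let $Z_t$ be the set of limits of $x^\nu/|x^\nu|$, over sequences of nonzero $x^\nu\to0$ with $\Sigma_t+\Delta(x^\nu)\in\mathcal P$. It is nonempty by Lemma 4.1. By Lemma 3.3,
$$|x_1I_1(t)|=|x_2I_2(t)|\qquad\text{for all }x\in Z_t.$$
On an interval where $I_1\neq0$, we thus have $R(t)=|x_1/x_2|^2$ for all $x\in Z_t$.

Suppose that $\mathcal P$ is semi-algebraic. By the Tarski–Seidenberg theorem, $R(t)$ is then a semi-algebraic function of $\sin\pi t$ on this interval. So $P(\sin\pi t,R(t))=0$ there, for some nonzero polynomial $P$. After clearing denominators this is an identity between real analytic functions, so it holds for all $t>0$ with $I_1(t)\ne0$.

Choose $t_0$ with $P(\sin\pi t_0,\cdot)\neq0$. Then $R(t_0+2j)$ takes only finitely many values for large integers $j$. This contradicts (4.1). ∎

## 5. The main theorem

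Fix block sizes $m_1,\dots,m_n\geq1$. Recall that $\mathcal P$ is the set of complex Stokes matrices $\Sigma$ such that the twistor structure $\mathcal T(C,\Sigma)$, built from the Deligne–Malgrange lattice, is pure of weight $0$ and polarized for all $C\in\Omega$.

**Theorem 5.1.**

1. *If $\Sigma$ satisfies* (P) *and one of* (N), (N$_{\mathbb H}$)*, then $\Sigma\in\mathcal P$.*
2. *Assume that $\Sigma$ is indecomposable and that some $m_i$ equals $1$. Then $\Sigma\in\mathcal P$ if and only if* (P) *and* (N) *hold. They already hold if $\mathcal T(C,\Sigma)$ is pure and polarized for all $C$ in some nonempty open cone of $\Omega$.*
3. *Let the $m_i$ be arbitrary, and fix $C\in\Omega$. For almost every complex Stokes matrix, and for almost every real one, the following are equivalent: $\Sigma\in\mathcal P$; the structure $\mathcal T(rC,\Sigma)$ is pure and polarized for all $r>0$;* (P) *and* (N) *hold.*
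4. *The set $\mathcal P$ is semi-algebraic if and only if at most one $m_i$ exceeds $1$. In that case it consists of the matrices block congruent to a direct sum of matrices satisfying* (P) *and* (N).

*Proof.* Part (1) is Proposition 2.5. Admissibility implies (P), by Lemmas 1.3 and 1.1. Parts (2) and (3) then follow from (1) and Lemma 2.4, together with Propositions 3.2 and 3.4 respectively.

For (4), assume first that at most one $m_i$ exceeds $1$. A matrix is in $\mathcal P$ if and only if its indecomposable summands are pure and polarized for all exponential factors. Such a summand either has a block of size one, and (2) applies, or has a single block, and then (P) is necessary and implies (N). This gives the stated description, which is semi-algebraic by the Tarski–Seidenberg theorem.

Assume next that $m_i,m_j\ge2$ for some $i<j$. Consider the direct sums of an identity matrix with a matrix having two blocks of size two, placed in $V_i$ and $V_j$. They form an open subset of an affine subspace, and its intersection with $\mathcal P$ is the set of Proposition 4.2. So $\mathcal P$ is not semi-algebraic. ∎

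**Remarks 5.2.**

(1) Suppose that $\Sigma+\Sigma^*\ge0$. A vector $v\in V_i$ with $\operatorname{Re}v^*\Sigma v=0$ lies in the radical of this form, that is, in the space $K_{c_i}$ of [HS]. The second hypothesis of [HS, Th. 5.9] asks that $v^*\Sigma v\in i\mathbb R_{>0}$ for such $v\neq0$, and this is (P). That theorem is thus the case $\alpha=0$ of Theorem 5.1(1), and its second hypothesis is necessary.

(2) The matrix
$$\Sigma_0=\begin{pmatrix}1+i&2+i\\0&1+i\end{pmatrix}$$
satisfies (P), and $2\operatorname{Re}((1-i)\Sigma_0)$ has trace $8$ and determinant $6$. So $\Sigma_0\in\mathcal P$, although $\det(\Sigma_0+\Sigma_0^*)=-1$. This disproves the conjecture of [HS, Rem. 5.10(4)].

Replacing each entry $a+ib$ by $\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$ gives an integer matrix block congruent to $\Sigma_0\oplus\overline\Sigma_0$. The conjecture therefore also fails for TERP structures and for non-commutative Hodge structures.

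(3) For a real matrix satisfying (P), condition (N) is equivalent to $\Sigma+{}^t\Sigma\ge0$. Indeed, (N) holds for $\alpha$ and $-\alpha$ simultaneously, and $\cos\pi\alpha\ge0$ by (P). If $\cos\pi\alpha>0$, one adds the two inequalities. Otherwise $\Sigma$ is symmetric, hence block diagonal and positive. By Theorem 5.1(3), the conjecture is thus true for almost every real matrix of each block type.

(4) Condition (N$_{\mathbb H}$) gives examples which are not direct sums of twists of those of [HS]. Over $\mathbb C$, the matrix $\Sigma_0$ is congruent to $\operatorname{diag}(e^{i\vartheta_1},e^{-i\vartheta_2})$, with $\vartheta_1=\vartheta_2+\pi/2$ and $0<\vartheta_2<\pi/4$. This follows from the computations in (2) and from $\det\Sigma_0=2i$.

Let $x,y$ be quaternions, not both zero. The value $\bar xe^{i\vartheta_1}x+\bar ye^{-i\vartheta_2}y$ can be real only if $|x|^2\sin\vartheta_1=|y|^2\sin\vartheta_2$. It then equals $|x|^2\sin(\vartheta_1+\vartheta_2)/\sin\vartheta_2>0$. By compactness, the quaternionic matrix
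$$\begin{pmatrix}1+i&2+i+\epsilon j\\0&1+i\end{pmatrix}$$
satisfies (N$_{\mathbb H}$) for small real $\epsilon$. As a complex matrix with two blocks of size two, it belongs to $\mathcal P$.

It does not satisfy (N), because $0$ is interior to its complex numerical range. For $\epsilon\neq0$ it is indecomposable: each diagonal block is $\operatorname{diag}(1+i,1-i)$, and all four entries of the off-diagonal block are nonzero. So the block of size one cannot be dispensed with in Theorem 5.1(2).

(5) When two blocks have size at least two, we do not describe all the exceptional elements of $\mathcal P$. Theorem 5.1 shows that they form a null set, and that no finite system of polynomial equations and inequalities describes them.
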